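\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Passing to a $(k+1)$-connected subgraph of a highly chromatic graph costs at most $k$ colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(k,m)$ be the least $n$ such that every graph with chromatic number at least $n$ has a $(k+1)$-connected subgraph with chromatic number at least $m$. Bonnet, Feghali, Nguyen, Scott, Seymour, Thomass\'e and Trotignon proved that $g(2,m)=m+1$ for $m\ge4$. For $k\ge 3$ and large $m$, the best known bounds were $m+k-1\le g(k,m)\le m+2k-2$. We prove that
\[
g(k,m)\le m+k-1+\lceil 30k^2/m\rceil
\]
for all $k\ge1$ and $m\ge2$, and that $g(k,m)\in\{m+k-1,\,m+k\}$ whenever $m\ge 18k^2+12k$.
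\end{abstract}

\section{Introduction}

Graphs are finite and simple. A graph is \emph{$(k+1)$-connected} if it has at least $k+2$ vertices and no cutset of size at most $k$. For integers $k\ge1$ and $m\ge2$, let $g(k,m)$ be the least $n$ such that every graph $G$ with $\chi(G)\ge n$ has a $(k+1)$-connected subgraph $H$ with $\chi(H)\ge m$.

\subsection*{Previous results}

Alon, Kleitman, Thomassen, Saks and Seymour~\cite{AKTSS} proved that $g(k,m)$ is finite and that
\begin{equation}\label{eq:lower}
g(k,m)\ge m+k-1 .
\end{equation}
It is easy to see that equality holds for $k=1$ and $m\ge3$. The main theorem of Bonnet et al.~\cite{BFNSSTT} says that equality holds for $k=2$ and $m\ge4$. For general $k$, the upper bound of~\cite{AKTSS} has been improved as follows.
\begin{center}
\begin{tabular}{ll}
Chudnovsky, Penev, Scott, Trotignon~\cite{CPST} & $g(k,m)\le\max(m+2k^2,\ 2k^2+k+1)$\\
Penev, Thomass\'e, Trotignon~\cite{PTT} & $g(k,m)\le\max(m+2k-2,\ 2k^2+1)$\\
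Gir\~ao, Narayanan~\cite{GN} & $g(k-1,k)\le 7k+1$\\
Nguyen~\cite{N} & $g(k,m)\le\max(m+2k-2,\ \lceil 49k/16\rceil)$\\
Polavarapu~\cite{P} (2026) & $g(k,m)\le\max(m+2k-2,\ 3k+1)$
\end{tabular}
\end{center}
The work after~\cite{PTT} lowered the second term of the maximum, but left the additive loss $2k-2$ unchanged. Nguyen~\cite[Section~4]{N} showed that this loss is best possible for the precolouring-extension lemma on which his proof and that of~\cite{P} rest.

\subsection*{New results}

\begin{theorem}\label{thm:main}
For all integers $k\ge1$ and $m\ge2$,
\begin{equation}\label{eq:main1}
g(k,m)\le m+k-1+\left\lceil\frac{30k^2}{m}\right\rceil .
\end{equation}
If $m\ge30k$, then more precisely
\begin{equation}\label{eq:main2}
g(k,m)\le m+k-1+\left\lceil\frac{18k^2}{m-12k}\right\rceil .
\end{equation}
\end{theorem}

Combining \eqref{eq:lower} and \eqref{eq:main2} extends the theorem of~\cite{BFNSSTT}, for large $m$, to every connectivity with an error of at most one colour.

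\begin{corollary}\label{cor}
If $m\ge18k^2+12k$, then $g(k,m)\in\{m+k-1,\ m+k\}$. In particular, every graph $G$ with $\chi(G)\ge18k^2+13k$ has a $(k+1)$-connected subgraph $H$ with $\chi(H)\ge\chi(G)-k$.
\end{corollary}

Bound \eqref{eq:main2} is strictly smaller than $m+2k-2$ for every $k\ge3$ and every $m\ge30k+108$. By \eqref{eq:lower} and \eqref{eq:main1}, the loss $g(k,m)-m$ is $(1+o(1))k$ whenever $k\to\infty$ and $m/k\to\infty$.

We do not decide which of the two values in Corollary~\ref{cor} is correct for $k\ge3$. For $k\le2$ the smaller value is correct, and our argument does not recover this. We also obtain no improvement for $m\le30k$.

Theorem~\ref{thm:main} follows from a colouring theorem.

\begin{theorem}\label{thm:col}
Let $k\ge1$, $q\ge6k$ and $c\ge3q+12k-3$ be integers. If every $(k+1)$-connected subgraph of a graph $G$ is $c$-colourable, then
\[
\chi(G)\le c+k-1+\lceil 6k^2/q\rceil .
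\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:col}]
Let $m\ge30k$, and put $c=m-1$ and $q=\lceil (m-12k)/3\rceil$. Then $q\ge6k$ and $c\ge 3q+12k-3$. By Theorem~\ref{thm:col}, a graph with no $(k+1)$-connected subgraph of chromatic number at least $m$ has chromatic number at most $m+k-2+\lceil6k^2/q\rceil$. This gives \eqref{eq:main2}. Since $m-12k\ge3m/5$, it also gives \eqref{eq:main1}.

If $m<30k$, then the right side of \eqref{eq:main1} is at least $m+2k$. It is also at least $m+30k^2/m>10k$. So in this range \eqref{eq:main1} follows from Nguyen's bound quoted above.
\end{proof}

\subsection*{Method}

The earlier proofs reach a $(k+1)$-connected piece in which up to $2k-1$ vertices are already coloured, and they treat these colours as arbitrary. We instead decide in advance which piece controls which vertex. Each vertex is \emph{owned} by at most one piece, and each piece owns all but at most $k$ of its vertices (Lemma~\ref{lem:own}). We then colour $G$ so that, on the vertices owned by a piece, the colouring almost agrees with a fixed $c$-colouring of that piece, up to the names of the colours. The other vertices of the piece cost at most $k$ further colours. The pieces may depend on each other cyclically, and we deal with this by colouring in two rounds with two palettes.

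The ownership lemma and the two-round colouring are the new ingredients. The weight function and the halving argument in Lemma~\ref{lem:isolate} are adapted from \cite{PTT,GN,N}. Splitting colour classes by weight appears in \cite{GN,N}, and Hall's theorem is also used to finish the colouring in~\cite{P}. The proof of Theorem~\ref{thm:col} is self-contained apart from Hall's theorem.

\section{A decomposition}

Fix $k\ge1$. Call a set of vertices \emph{solid} if it induces a $(k+1)$-connected subgraph. A \emph{split} of a vertex set $X$ is a partition $(X_1,Y,X_2)$ of $X$ such that $X_1$ and $X_2$ are nonempty, no edge joins $X_1$ to $X_2$, and $|Y|\le k$. We use two immediate facts.
\begin{itemize}
\item A set of at least $k+2$ vertices that is not solid has a split.
\item If $(X_1,Y,X_2)$ is a split of $X$, then every solid subset of $X$ is contained in exactly one of $X_1\cup Y$ and $X_2\cup Y$.
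\end{itemize}

\begin{lemma}[Ownership]\label{lem:own}
Let $\mathcal H$ be a family of solid sets in a graph $G$ such that no union of two or more members of $\mathcal H$ is solid. Let $R\subseteq V(G)$ with $|R|\le k$. Then there are pairwise disjoint sets $O_H\subseteq H\setminus R$, for $H\in\mathcal H$, such that $|H\setminus O_H|\le k$ for every $H\in\mathcal H$.
\end{lemma}

\begin{proof}
We use induction on $|\mathcal H|$. If $|\mathcal H|\le1$, take $O_H=H\setminus R$.

Otherwise the union of $\mathcal H$ has a split $(X_1,Y,X_2)$. For $j=1,2$, let $V_j=X_j\cup Y$, and let $\mathcal H_j$ consist of the members of $\mathcal H$ contained in $V_j$. These two families partition $\mathcal H$. Both are nonempty, because $X_1$ and $X_2$ are nonempty.

The numbers $k-|R\cap V_1|$ and $k-|R\cap V_2|$ are nonnegative, and their sum is at least
\[
2k-|R|-|R\cap Y|\ \ge\ k-|R\cap Y|\ \ge\ |Y\setminus R| .
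\]
So $Y\setminus R$ can be partitioned into sets $Y_1,Y_2$ such that $R_j=(R\cap V_j)\cup Y_j$ has size at most $k$ for $j=1,2$.

Apply the induction hypothesis to $\mathcal H_j$ and $R_j$. The resulting sets lie in $V_j\setminus R_j$, so they avoid $R$. Finally, $V_1\setminus R_1$ and $V_2\setminus R_2$ are disjoint, since $V_1\cap V_2=Y\subseteq R_1\cup R_2$.
\end{proof}

For a graph $F$, a set $X\subseteq V(F)$ and a vertex $v\in X$, put
\[
w_X(v)=\min\bigl(k,\ |N_F(v)\setminus X|\bigr),\qquad W(X)=\sum_{v\in X}w_X(v).
\]
The next lemma is a colour-free variant of the connectivity lemma in~\cite[Section~3]{N}. We add a maximality conclusion so that Lemma~\ref{lem:own} can be applied.

\begin{lemma}\label{lem:isolate}
Every nonempty graph $F$ with minimum degree at least $3k$ has an inclusion-maximal solid set $X$ with $|X|\ge2k$ and $W(X)<2k^2$.
\end{lemma}

\begin{proof}
Call $X\subseteq V(F)$ \emph{good} if
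\begin{itemize}
\item[(i)] $|X|\ge2k$;
\item[(ii)] $W(X)<2k^2$; and
\item[(iii)] every solid set $J$ with $|J\cap X|\ge2k$ is contained in $X$.
\end{itemize}
The set $V(F)$ is good. Let $X$ be a minimal good set. It suffices to show that $X$ is solid, for then (iii) shows that it is a maximal solid set.

Every $v\in X$ with $w_X(v)<k$ has more than $2k$ neighbours in $X$. By (i) and (ii) such a vertex exists, so $|X|\ge2k+2$. Suppose that $X$ is not solid, and take a split $(X_1,Y,X_2)$ of $X$. By (ii) and symmetry we may assume that $\sum_{v\in X_1}w_X(v)<k^2$.

Let $X'=X_1\cup Y$. We have $w_{X'}(v)=w_X(v)$ for $v\in X_1$, so $W(X')<k^2+k|Y|\le2k^2$. A solid set with at least $2k$ vertices in $X'$ lies in $X$. It does not lie in $X_2\cup Y$, since $|Y|<2k$, so it lies in $X'$. Thus $X'$ satisfies (ii) and (iii), and the minimality of $X$ gives $|X'|<2k$. Hence every vertex of $X_1$ has fewer than $2k$ neighbours in $X$, and so $w_X(v)=k$ for all $v\in X_1$.

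Choose $x\in X_1$ and let $X''=X\setminus\{x\}$. Then $X''$ satisfies (i). When $x$ is removed, only the vertices of $Y$ can gain weight, and each gains at most $1$. So $W(X'')\le W(X)-k+|Y|<2k^2$. A solid set with at least $2k$ vertices in $X''$ lies in $X$ and is too large to lie in $X'$. Hence it lies in $X_2\cup Y\subseteq X''$. So $X''$ is good, contrary to the minimality of $X$.
\end{proof}

We now combine the two lemmas. For a numerical function $w$ on vertices and a vertex set $P$, we write $w(P)=\sum_{v\in P}w(v)$.

\begin{proposition}\label{prop}
For every graph $G$ there are pairwise disjoint sets $O_1,\dots,O_t\subseteq V(G)$ with $t\ge0$, sets $R_i\subseteq V(G)\setminus O_i$, and a function $w\colon O_1\cup\dots\cup O_t\to\{0,\dots,k\}$ with the following properties.
\begin{itemize}
\item[\rm(a)] For each $i$, the set $O_i\cup R_i$ is solid, $|R_i|\le k$, and $w(O_i)<2k^2$.
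\end{itemize}
Call an edge \emph{stray} if there is no $i$ for which it has one end in $O_i$ and the other in $O_i\cup R_i$. The stray edges can be oriented so that the following hold, where $d(v)$ is the number of stray edges leaving $v$.
\begin{itemize}
\item[\rm(b)] $d(v)\le3k$ for every $v\in V(G)$.
\item[\rm(c)] If $v\in O_i$ and $w(v)<k$, then $d(v)\le w(v)$.
\item[\rm(d)] Let $v\in O_j$ with $w(v)<k$. Suppose that $v\in R_i$, or that there is a stray edge $u\to v$ with $u\in O_i$ and $w(u)<k$. Then $j>i$.
\end{itemize}
\end{proposition}

\begin{proof}
Start with $U=V(G)$, and repeat the following until $U$ is empty.
\begin{itemize}
\item If $G[U]$ has a vertex of degree less than $3k$, delete one such vertex from $U$. This is a \emph{small step}.
\item Otherwise perform a \emph{big step}. If this is the $i$th big step, put $U_i=U$, and let $H_i$ be the set given by Lemma~\ref{lem:isolate} for $G[U_i]$. For $v\in H_i$ let
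\[
w_i(v)=\min\bigl(k,\ |N_G(v)\cap (U_i\setminus H_i)|\bigr).
\]
Delete from $U$ all $v\in H_i$ with $w_i(v)<k$.
\end{itemize}
Since $w_i(H_i)<2k^2$, fewer than $2k$ vertices of $H_i$ survive the $i$th big step. Since $|H_i|\ge2k$, that step deletes at least one vertex. So the process ends, say after $t$ big steps.

If $j>i$, then $H_j$ consists of at least $2k$ vertices of $U_i$ that survive the $i$th big step. Hence $H_j\not\subseteq H_i$. Consider a union of two or more of $H_1,\dots,H_t$, and let $i$ be the least index involved. This union lies in $U_i$ and properly contains $H_i$. It is therefore not solid, because $H_i$ is a maximal solid set of $G[U_i]$.

Lemma~\ref{lem:own}, with $R=\emptyset$, now gives pairwise disjoint sets $O_i\subseteq H_i$ such that $R_i=H_i\setminus O_i$ has size at most $k$. Define $w(v)=w_i(v)$ for $v\in O_i$. Then (a) holds.

Orient each stray edge away from the end that was deleted first, breaking ties arbitrarily. A vertex $v$ deleted in a small step has $d(v)<3k$. Now let $v$ be deleted in the $i$th big step. All its out-neighbours lie in $U_i$, and at most $w_i(v)<k$ of them lie outside $H_i$. A stray edge with both ends in $H_i$ has both ends in $R_i$. Hence $d(v)\le w_i(v)$ if $v\in O_i$, and $d(v)<2k$ if $v\in R_i$. This proves (b). It also proves (c), since a vertex $v\in O_i$ with $w(v)<k$ is deleted in the $i$th big step.

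In both cases of (d) we have $v\in U_i\setminus O_i$. The vertex $v$ is deleted in the $j$th big step, so $v\in U_i$ gives $j\ge i$. Also $v\notin O_i$ gives $j\ne i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:col}}

Let $k,q,c$ and $G$ be as in Theorem~\ref{thm:col}, and apply Proposition~\ref{prop}. Out-neighbours always refer to the orientation of the stray edges. Put
\[
s=\lceil6k^2/q\rceil-1\ge0,\qquad a=2q+10k-3 .
\]
The hypothesis on $c$ says that
\begin{equation}\label{eq:room}
c-a\ge q+2k .
\end{equation}
Take disjoint sets of colours $A$ and $B$ with $|A|=a$ and $|B|=c+k+s-a$. We shall construct a proper colouring $f\colon V(G)\to A\cup B$.

\subsection*{Step 1: cells}

By (a), each $G[O_i]$ is $c$-colourable. Partition $O_i$ into exactly $c$ stable sets, called its \emph{classes}. Empty classes are allowed and count as distinct objects. A class $P$ is \emph{light} if $w(P)<k$, and \emph{heavy} otherwise. Let $h_i$ be the number of heavy classes of $O_i$, and let $e_i$ be the total weight of its light classes. By (a), $h_i<2k$. By (b) and (c),
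\begin{equation}\label{eq:dw}
d(P)\le w(P)\ \text{ if $P$ is light},\qquad d(P)\le3w(P)\ \text{ if $P$ is heavy}.
\end{equation}

Split each heavy class $P$ into parts as follows. Add its vertices one at a time to the current part $K$, and close that part as soon as $d(K)\ge q$. By (b), every part satisfies $d(K)\le q+3k-1$. Every part except possibly the last satisfies $d(K)\ge q$. So the number of parts is at most
\[
1+\left\lfloor\frac{3w(P)}{q}\right\rfloor\ \le\ 1+\left\lfloor\frac{w(P)}{2k}\right\rfloor\ \le\ \frac{w(P)}k ,
\]
where we used $q\ge6k$ and $w(P)\ge k$. Let $\sigma_i$ be the total number of parts obtained from the heavy classes of $O_i$. Summing the last and the first of these bounds over the heavy classes gives
\begin{equation}\label{eq:sigma}
\sigma_i\le2k-1,\qquad \sigma_i-h_i\le\frac{3\,(w(O_i)-e_i)}{q}.
\end{equation}

The \emph{special cells} are the parts of the heavy classes, together with the singletons $\{v\}$ for $v\notin O_1\cup\dots\cup O_t$. The \emph{light cells} are the light classes. Every cell is stable, and every vertex $v$ lies in exactly one cell, denoted $[v]$. The colouring $f$ will be constant on each cell.

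Define a digraph $D$ on the cells, with parallel arcs allowed, as follows.
\begin{itemize}
\item For each stray edge $u\to v$, add an arc from $[u]$ to $[v]$.
\item For each $i$, each special cell $K$ of $O_i$ and each $v\in R_i$, add an arc from $K$ to $[v]$.
\end{itemize}
The digraph $D$ has no loops, and no arc joins two cells of the same $O_i$. At most $q+4k-1$ arcs leave any special cell. By \eqref{eq:dw}, at most $e_i$ arcs in total leave the light cells of $O_i$.

\subsection*{Step 2: a partial colouring from $A$}

We claim that there is an assignment $\psi$ of colours from $A$ to some of the cells such that:
\begin{itemize}
\item[(P1)] no arc of $D$ joins two cells with the same colour;
\item[(P2)] every special cell is coloured, and the special cells of each $O_i$ have distinct colours;
\item[(P3)] for each $i$, at least $a-2e_i/q$ light cells of $O_i$ are coloured, and they have distinct colours.
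\end{itemize}
A light cell and a special cell of the same $O_i$ may receive the same colour under $\psi$.

Group the cells into \emph{units}. Each special cell is a unit by itself, and for each $i$ the light cells of $O_i$ together form one unit. Every arc of $D$ joins two different units. Given any nonempty set of units, consider only the arcs between units of this set. Some unit of the set is entered by no more of these arcs than leave it. By repeatedly placing such a unit last, we can order the units so that the number of arcs between any unit and the earlier units is at most twice the number of arcs of $D$ leaving that unit. We process the units in this order.

Suppose that the current unit is a special cell. It must avoid the colours of at most $2(q+4k-1)$ cells joined to it by arcs. If it lies in some $O_i$, it must also avoid the colours of the other special cells of $O_i$, of which there are at most $2k-2$ by \eqref{eq:sigma}. This excludes at most $2q+10k-4<a$ colours, so a colour is available.

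Suppose that the current unit consists of the light cells of $O_i$. For such a cell $K$ and a colour $\gamma\in A$, call the pair $(K,\gamma)$ \emph{blocked} if an arc, in either direction, joins $K$ to a cell already coloured $\gamma$. At most $2e_i$ pairs are blocked. Choose a maximal matching between these cells and $A$ that uses only unblocked pairs, and colour the matched cells accordingly. By \eqref{eq:room}, at least $c-h_i-a\ge q$ of the cells are unmatched. By maximality, each unmatched colour forms a blocked pair with every unmatched cell. So at most $2e_i/q$ colours are unmatched, which gives (P3). This proves the claim.

\subsection*{Step 3: the final colouring}

Give every special cell $K$ the final colour $f(K)=\psi(K)$. We then colour the light cells of $O_t,O_{t-1},\dots,O_1$, in this order. Each light cell will either keep its $\psi$-colour or receive a colour from $B$.

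Consider the turn of $O_i$. Let $v$ be a vertex of $R_i$, or an out-neighbour of a vertex in a light cell of $O_i$. Either $v$ lies in a special cell, or by (d) it lies in a light cell of some $O_j$ with $j>i$. In both cases $f(v)$ is already defined. Let $\alpha$ and $\beta$ be the numbers of colours from $A$ and from $B$, respectively, that $f$ uses on $R_i$. Then $\alpha+\beta\le k$.

A light cell $K$ of $O_i$ receives the final colour $\psi(K)$ if $\psi(K)$ is defined and $f$ uses this colour neither on $R_i$ nor on a special cell of $O_i$. Call the other light cells of $O_i$ \emph{pending}, and let $n$ be their number. There are $c-h_i$ light cells in $O_i$. By (P3), at least $a-2e_i/q-\sigma_i-\alpha$ of them keep their $\psi$-colour. Hence
\[
n\le c-a+\alpha+(\sigma_i-h_i)+\frac{2e_i}{q}.
\]
Let $B_i$ be the set of colours of $B$ not used on $R_i$, and let $b=|B_i|$. Then
\begin{equation}\label{eq:b}
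b=c+k+s-a-\beta\ \ge\ c-a+s+\alpha\ \ge\ q+2k .
\end{equation}
These two estimates and \eqref{eq:sigma} give
\begin{equation}\label{eq:surplus}
b-n+1\ \ge\ s+1-\frac{3w(O_i)}q+\frac{e_i}q\ >\ \frac{e_i}q ,
\end{equation}
where the last inequality holds because $3w(O_i)/q<6k^2/q\le s+1$.

For a pending cell $K$, let $L(K)$ be the set of colours of $B_i$ that $f$ does not use on any out-neighbour of a vertex of $K$. By \eqref{eq:dw},
\begin{equation}\label{eq:list}
|B_i\setminus L(K)|\le w(K)<k .
\end{equation}

We show that the sets $L(K)$ have distinct representatives. Suppose not. By Hall's theorem, there are $p$ pending cells, with $1\le p\le n$, whose lists together contain at most $p-1$ colours. Let $z$ be the number of colours of $B_i$ that lie in none of these $p$ lists. By \eqref{eq:surplus},
\[
z\ \ge\ b-p+1\ \ge\ b-n+1\ >\ e_i/q .
\]
By \eqref{eq:list} we have $z<k$, so \eqref{eq:b} gives $p\ge b+1-z>q$. Again by \eqref{eq:list}, each of the $p$ cells has weight at least $z$. Therefore $e_i\ge pz>e_i$, a contradiction.

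So we can give the pending cells distinct final colours $f(K)\in L(K)$. This completes the turn of $O_i$.

\subsection*{Step 4: the colouring is proper}

By construction, if $f(v)\in A$, then $f(v)=\psi([v])$. So (P1) implies:
\begin{equation}\label{eq:arc}
\text{if $D$ has an arc from $[u]$ to $[v]$ and $f(u)\in A$, then $f(u)\ne f(v)$.}
\end{equation}
Let $uv$ be an edge of $G$. Up to exchanging $u$ and $v$, one of the following cases holds.

\begin{enumerate}
\item \emph{Both $u$ and $v$ lie in some $O_i$.} Cells are stable, so $[u]\ne[v]$. The special cells of $O_i$ have distinct colours by (P2). The light cells of $O_i$ that keep their $\psi$-colour have distinct colours by (P3), and by Step~3 these differ from the colours of the special cells of $O_i$. The pending cells have distinct colours from $B$. Hence $f(u)\ne f(v)$.

\item \emph{$u\in O_i$ and $v\in R_i$ for some $i$.} If $[u]$ is light, then its final colour is not used on $R_i$. If $[u]$ is special, then $f(u)\in A$ and $D$ has an arc from $[u]$ to $[v]$, so \eqref{eq:arc} applies.

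\item \emph{The edge is stray and is oriented from $u$ to $v$.} If $f(u)\in A$, then \eqref{eq:arc} applies. Otherwise $[u]$ was a pending cell and $f(u)\in L([u])$. This list does not contain $f(v)$.
\end{enumerate}

Thus $f$ is a proper colouring of $G$ with at most $c+k+s=c+k-1+\lceil6k^2/q\rceil$ colours. This proves Theorem~\ref{thm:col}. \qed

\section{Open questions}

For $k\ge3$, is $g(k,m)=m+k-1$ for all sufficiently large $m$, as it is for $k\le2$? By Corollary~\ref{cor}, the only other possible value is $m+k$. Also, is there a constant $C$ such that $g(k,m)\le m+k$ for all $m\ge Ck$?

\end{document}
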